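\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Strong approximation in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

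\begin{abstract}
We give a deterministic polynomial-time algorithm that tests Zariski
density of a finitely generated group $H\leq\SL(n,K)$ and, if $H$ is dense,
finds a modulus that determines all its congruence images. The degree $n$ and
the number field $K$ are part of the input. For $K=\Q$ the algorithm
also returns an integer whose prime divisors are exactly the primes
modulo which $H$ fails to surject. If $H\leq\SL(n,\Z)$ has a symmetric
generating set of norm $\beta$, then these primes are at most
$C(n)\beta^{O(n^3\log n)}$. The exponent drops to $O(n^2)$ if some
generator is a transvection, and this order is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complexity of computing the congruence images of
a Zariski dense matrix group.

Suppose that $H\leq \SL(n,\Z)$ is finitely generated and Zariski dense.
Strong approximation \cite{MVW,Weisfeiler} says that the closure of $H$ in
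$\SL(n,\widehat{\Z})$ is open. The least $M=M(H)$ such that this closure
contains the kernel of reduction modulo $M$ is the \emph{level} of $H$.
The set $\Pi(H)$ of primes $p$ for which $H$ does not map onto $\SL(n,p)$
consists of divisors of $M$.

Detinko, Flannery, and Hulpke \cite[Theorem~3.2]{ExpMath} gave a procedure
that returns $\Pi(H)$ for prime $n$, and another for groups with a known
transvection. They went on to treat all degrees over $\Q$ \cite{SAT} and
prime degrees over number fields \cite{NF}; the latter paper announces a
treatment of other degrees. They compute the level from $\Pi(H)$ in
\cite{Density,Sint}. These methods work well in small degrees, but no
polynomial running time is proved for them. They rely on random search,
on an order bound that is tabulated only for small $n$, or on recognition of
finite matrix groups to discard spurious primes. On the quantitative side,
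Breuillard \cite[Theorem~2.3]{Breuillard} bounds the primes in $\Pi(H)$ by
a power of the height of the generators. His theorem covers all simply
connected semisimple groups, with an unspecified exponent.

Our main result, Theorem~\ref{main}, is a deterministic algorithm for all
degrees and all number fields. It runs in time polynomial in the length of
the input, with neither the degree nor the field fixed. It decides density,
and for dense $H$ it returns an integer $L$ such that the image of $H$
modulo $L$ determines every congruence image. Over $\Q$ it also returns an
integer whose set of prime divisors is precisely $\Pi(H)$. The natural
stronger requests meet standard obstacles (Section~\ref{limits}).
Listing $\Pi(H)$ is equivalent to factoring integers, and computing the exact
level in polynomial time would solve the decisional Diffie--Hellman problem.

The algorithm rests on a criterion proved in Section~\ref{recog}: a
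subgroup of $\SL(n,q)$ is the whole group if it has the same enveloping
algebra on one tensor space of bounded degree. This gives a deterministic
polynomial-time test for generation of $\SL(n,q)$, a problem for which
Neumann and Praeger \cite{NP} gave a randomized algorithm. We derive the criterion from
work of Guralnick and Tiep \cite{GT}, so it depends on the classification
of finite simple groups. Ivanyos \cite{Ivanyos}, following Jeandel, used
\cite{GT} in a similar way to test density in unitary groups; see also
Rivin's density tests \cite{Rivin}. The idea of reading off exceptional primes from
an integral enveloping algebra is taken from \cite{Density,ExpMath,SAT}.

In Section~\ref{size} we make Breuillard's exponent explicit for
$\SL(n,\Z)$. The best exponent has order at least $n^2$ and at most $n^3\log n$.
It has order exactly $n^2$ for generating sets containing a transvection.
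We have not determined its order in general. Our running times involve very large
constants, and the algorithms are not offered as practical replacements
for those cited above.

We use the following notation. The number field $K$ has degree $m$,
discriminant $\Delta$, and ring of integers $\OO$. For an integer
$\mu\geq1$ put $R=\OO[1/\mu]$. The input to an algorithm consists of the
multiplication table of a $\Z$-basis of $\OO$, the integer $\mu$, and a
finite set $S=S^{-1}\subseteq\SL(n,R)$, $n\geq2$. We call
$H=\langle S\rangle$ \emph{dense} if it is Zariski dense in the restriction
of scalars of $\SL_n$ from $K$ to $\Q$. Reduction modulo $I$ is denoted $\varphi_I$,
and $\Pi(H)$ is the set of maximal ideals $\pp$ of $R$ such that
$\varphi_\pp(H)\neq\SL(n,R/\pp)$. We write $\Z_p$ for the $p$-adic
integers, $v_p$ for the $p$-adic valuation, $\pi(a)$ for the set of
prime divisors of $a$, and $\langle X\rangle_A$ for the $A$-span of $X$.
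The matrix units are $e_{ij}$, and $t_{ij}(\alpha)=1+\alpha e_{ij}$ for
$i\neq j$. The letter $C$ stands for an absolute constant and $C(n)$ for a
constant depending only on $n$; their values may change.

\section{Tensor powers and recognition of congruence images}\label{recog}

In this section $q$ is a power of the prime $p$, and
$V=\overline{\F}_p^{\,n}$.

\subsection{Full subgroups}

For an invertible matrix $g$ of degree $n$ over a commutative ring, set
\[
\rho_k(g)=\big(1\oplus g\oplus (g^{-1})^\top\big)^{\otimes k}.
\]
Apart from zeros, the entries of $\rho_k(g)$ are the monomials of degree at
most $k$ in the entries of $g$ and $g^{-1}$. Call $G\leq\SL(n,q)$
\emph{$k$-full} if
\[
\langle\rho_k(G)\rangle_{\F_p}=\langle\rho_k(\SL(n,q))\rangle_{\F_p}.
\]
Then $G$ and $\SL(n,q)$ have the same enveloping algebra on
$V^{\otimes i}\otimes (V^*)^{\otimes j}$ for $i+j\leq k$. Moreover, a
polynomial of degree at most $k$ in the entries of $g$ and $g^{-1}$ that
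vanishes on $G$ vanishes on $\SL(n,q)$. A finite subset $X$ of affine space
is the zero set of polynomials of degree at most $|X|$. Hence a $k$-full
group of order at most $k$ is $\SL(n,q)$.

\begin{lemma}\label{classes}
Let $n\geq3$ and $k\geq2$. Suppose that $G\leq\SL(n,q)$ is $k$-full, and let
$X$ be the conjugacy class in $G$ of a non-scalar element $x$.
\begin{itemize}
\item[{\rm (i)}] $|X|\geq\binom{n-2}{\lfloor k/2\rfloor}$.
\item[{\rm (ii)}] If $|X|\leq k/2$ then $G=\SL(n,q)$.
\item[{\rm (iii)}] Every abelian normal subgroup of $G$ is scalar.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y$ be the class of $x$ in $\SL(n,q)$; it generates $\SL(n,q)$.
If a polynomial $f$ of degree at most $k/2$ vanishes on $X$, then
$f(gxg^{-1})$ vanishes for $g\in G$, so $f$ vanishes on $Y$.
In (ii) this forces $X=Y$, whence $G=\SL(n,q)$. If the elements of $X$
commuted, then the same argument would show that $x$ centralizes $Y$.
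This proves (iii).

Choose $v$ such that $v$ and $xv$ are independent. Since $\SL(n,q)$ is
transitive on independent pairs, the entries in positions
$(3,1),\dots,(n,1)$ take all values in $\F_q^{n-2}$ on $Y$. The squarefree
monomials of degree $\lfloor k/2\rfloor$ in these entries are therefore
linearly independent on $Y$, hence on $X$. This proves (i).
\end{proof}

\subsection{Irreducibility on the adjoint module}

Say that $G$ is \emph{natural} if $O^{p'}(G)$ is conjugate in $\GL(V)$ to
$\SL(n,q_0)$ or $\SU(n,q_0)$ for some power $q_0$ of $p$. We need the following
parts of \cite[Theorems~2.11 and 2.12]{GT}.

\begin{proposition}[Guralnick and Tiep]\label{GT}
Let $G\leq\SL(n,q)$, with generalized Fitting subgroup $F$.
\begin{itemize}
\item[{\rm (i)}] Suppose that $n\geq5$ and $G$ is irreducible on each
$\GL(V)$-composition factor of $V\otimes V^*$. Then $G$ is natural, or one of
the following holds.
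\begin{itemize}
\item[{\rm (a)}] $F=Z(F)P$, where $P$ is extraspecial of order $r^{1+2a}$
and $r^a\leq n$.
\item[{\rm (b)}] $F/Z(F)$ is $\mathrm{PSp}(2a,r)$ with $r\in\{3,5\}$ and
$r^a\leq2n+1$, or $\mathrm{PSU}(a,2)$ with $2^a\leq3n+2$.
\item[{\rm (c)}] $F/Z(F)\cong\mathrm{Alt}(t)$, where $t\leq n+2$ and $p\mid 2t$.
\item[{\rm (d)}] $F/Z(F)$ belongs to a fixed finite list of non-abelian simple groups.
\end{itemize}
\item[{\rm (ii)}] Suppose that $n\leq4$, and that the $\SL(V)$-composition
factors of each $V^{\otimes i}\otimes(V^*)^{\otimes j}$ with $i+j\in\{3,4\}$
remain irreducible over $G$, non-isomorphic factors remaining non-isomorphic.
Then $G$ is natural or $G\cong\SL(2,5)$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{small}
In cases {\rm (a)--(d)}, assume that $Z(F)$ is scalar.
\begin{itemize}
\item[{\rm (i)}] Some non-scalar element of $G$ has at most $Cn^4$ conjugates.
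\item[{\rm (ii)}] Except possibly in case {\rm (c)}, each $g\in G$ has a scalar
power $g^e$ with $1\leq e\leq Cn^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $|Z(F)|\leq n$, so $|F|\leq n^3$ in case (a). In the other cases,
some non-trivial element of $F/Z(F)$ has at most $Cn^3$ images under
automorphisms. Take a transvection in (b), where there are fewer than
$r^{2a}$ or $4^a$ of them, and a $3$-cycle in (c). A pre-image of this element is as required.

(ii) In cases (b) and (d), $G/Z(F)$ embeds in $\mathrm{Aut}(F/Z(F))$.
Elements of $\GL(j,s)$ have order less than $s^j$, and the groups in (b)
have outer automorphism groups of order at most $6$. The bound follows.

In case (a), $G/F$ acts faithfully on $F/Z(F)\cong\F_r^{2a}$. Let $g$ act
as a matrix $u$ of order $e<r^{2a}$. Either $g^e\in F$ is scalar, or it gives a non-zero
fixed vector of $u$. In the latter event $(u-1)\F_r[u]$ is a proper ideal of
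$\F_r[u]$, and all powers of $u$ lie in one of its cosets. So
$e\leq r^{2a-1}$, and $g^{er}$ is scalar.
\end{proof}

\subsection{The criterion}

We write $\tau(g)=\tr(g)\tr(g^{-1})$.

\begin{theorem}\label{criterion}
There is an absolute constant $k$ such that, for all $n\geq2$ and all $q$,
the only $k$-full subgroup of $\SL(n,q)$ is $\SL(n,q)$. For all
sufficiently large $n$ one may take $k=10$.
\end{theorem}
\begin{proof}
Let $G$ be $k$-full, $k\geq10$. First suppose that $G$ is natural. Up to
conjugacy and scalars, its elements lie in $\GL(n,q_0)$ or
$\mathrm{GU}(n,q_0)$, so $\tau(G)\subseteq\F_{q_0}$. The values of $\tau$ on
$\SL(n,q)$ span $\F_q$ over $\F_p$: they include all squares if $n=2$, and
companion matrices give all of $\F_q$ if $n\geq3$. As $\tau$ is linear in
$\rho_k(g)$, fullness yields $\F_q\subseteq\F_{q_0}$. Hence
$|G|\geq|\SL(n,q_0)|\geq|\SL(n,q)|$.

Let $n\leq4$. If $q\geq5$, then the composition factors in
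Proposition~\ref{GT}(ii) have $q$-restricted highest weights. By Steinberg's
restriction theorem, $\SL(n,q)$ satisfies the hypothesis of that statement,
and therefore so does $G$. Thus, for every $q$, either $G$ is natural or
$|G|\leq|\SL(4,4)|$. Any $k\geq|\SL(4,4)|$ will do.

Let $n\geq5$. Since $\SL(n,q)$ is irreducible on the composition factors of
$V\otimes V^*$, so is $G$. If $G$ is not natural, then by
Lemmas~\ref{classes}(iii) and \ref{small}(i) it has a non-scalar class of
size at most $Cn^4$. Choose $n_0$ such that $\binom{n-2}{5}>Cn^4$ for
$n\geq n_0$. Lemma~\ref{classes}(i) gives a contradiction for $n\geq n_0$. For
$n<n_0$, Lemma~\ref{classes}(ii) applies once $k\geq2Cn_0^4$.
\end{proof}

From now on we fix such a $k\geq10$, and put $\rho=\rho_k$ and $d=(2n+1)^k$.

The procedure ${\tt IsSL}$ accepts a subset $X$ of $\SL(n,q)$, with $\F_q$ given by
an $\F_p$-basis. It computes the dimension of the $\F_p$-algebra generated by
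$\rho(X)$, and compares this with the dimension for the set of
$t_{ij}(\alpha)$, $\alpha$ in the basis. Only linear algebra over $\F_p$ in
dimension $d^2\log_pq$ is involved.

\begin{corollary}\label{IsSL}
${\tt IsSL}$ decides whether $\langle X\rangle=\SL(n,q)$, deterministically
and in time polynomial in $n$, $|X|$, and $\log q$.
\end{corollary}

\begin{corollary}\label{char0}
If $\F$ is a field of characteristic zero and $G\leq\SL(n,\F)$ is finite,
then $\langle\rho(G)\rangle_\F$ does not contain $\rho(\SL(n,\Z))$.
\end{corollary}
\begin{proof}
Suppose that it does. By density of $\SL(n,\Z)$, this property survives
extension of $\F$ and conjugation of $G$. So we may assume that $\F$ is a
number field. Each $\rho(t_{ij}(1))$ is an $\F$-linear combination of
elements of $\rho(G)$. Modulo almost every prime of $\F$ with prime norm $\ell$, the image of $G$
is then $k$-full in $\SL(n,\ell)$. Thus $G$ maps onto $\SL(n,\ell)$
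for infinitely many $\ell$, which is absurd.
\end{proof}

\section{Algorithms for all congruence images}\label{algs}

Let $H=\langle S\rangle\leq\SL(n,R)$. All primes $p$ in this section are
coprime to $\mu$. Put $\OO_p=\OO\otimes\Z_p=\prod_{\pp\mid p}\OO_\pp$.
Denote the closure of $H$ in $\SL(n,\OO_p)$ by $H_p$, and its closure in
$\prod_p\SL(n,\OO_p)$ by $\widehat H$.

\subsection{The enveloping ring}

Let $\Lambda(H)=\langle\rho(H)\rangle_{\Z[1/\mu]}$, and let $\iota(H)$ be the
order of the torsion subgroup of $\Mat(d,R)/\Lambda(H)$. Let $E$ be
generated by the $t_{ij}(\alpha)$ for $\alpha$ in the given basis of $\OO$.
Since $\OO_p$ is a product of local rings, $E_p=\SL(n,\OO_p)$. Also
$\Lambda(H)\otimes\Z_p=\langle\rho(H_p)\rangle_{\Z_p}$ for all $p$, so
$\Lambda(H)\subseteq\Lambda(E)$.

Say that $H$ has \emph{full rank} if these two modules have the same rank.
A dense group has full rank, because a $\Q$-linear form vanishing on
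$\rho(H)$ then vanishes on $\rho(\SL(n,K))$. If $H$ has full rank, then
$\iota(H)$ is the index of $\Lambda(H)$ in
$\Mat(d,R)\cap\langle\rho(E)\rangle_\Q$. In particular,
\begin{equation}\label{conductor}
\iota(H)\,\rho(\SL(n,\OO_p))\subseteq\langle\rho(H_p)\rangle_{\Z_p}.
\end{equation}

\begin{lemma}\label{spin}
The rank of $\Lambda(H)$ and the integer $\iota(H)$ can be computed in
deterministic polynomial time.
\end{lemma}
\begin{proof}
Identify $\Mat(d,R)$ with $\Z[1/\mu]^N$, where $N=md^2$. Starting from $1$
and multiplying by generators, we find words $w_1=1,w_2,\dots,w_r$ of length
less than $N$ whose images under $\rho$ are a basis of
$\langle\rho(H)\rangle_\Q$. These images have polynomial bit length. Let
$\Lambda_0$ be their $\Z[1/\mu]$-span, and put
$\Lambda_{i+1}=\Lambda_i+\sum_{s\in S}\rho(s)\Lambda_i$. The chain
stabilizes at $\Lambda(H)$. The order of the torsion subgroup of
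$\Z[1/\mu]^N/\Lambda_0$ divides a non-zero $r\times r$ minor of the
$\rho(w_i)$, taken after clearing denominators. It is at least halved by each proper
step. So the number of steps is polynomial.

We represent $\Lambda_i$ by the Hermite normal form of $\Lambda_i\cap\Z^N$.
This lattice contains $\Lambda_0\cap\Z^N$ with finite index, so its normal
form has polynomial size, uniformly in $i$. It is obtained from a spanning
set by computing a Smith normal form and deleting from the elementary
divisors all primes that divide $\mu$. The deletion needs only gcds, and both
normal forms are computable in polynomial time \cite{KB}. The last Smith form gives $\iota(H)$.
\end{proof}

\subsection{The closure at one prime}

Fix $p$, and let $\Gamma_j$ be the kernel of reduction modulo $p^j$ on
$\SL(n,\OO_p)$. For $j\geq1$, the map $1+p^jY\mapsto Y$ identifies
$\Gamma_j/\Gamma_{2j}$ with the additive group $\fsl(n,\OO/p^j\OO)$. We use two standard facts.
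\begin{itemize}
\item[(A)] Let $j\geq1$, with $j\geq2$ if $p=2$. A closed subgroup that covers
$\Gamma_j/\Gamma_{j+1}$ contains $\Gamma_j$. Indeed,
$(1+p^jY)^p\equiv1+p^{j+1}Y \bmod p^{j+2}$.
\item[(B)] For a commutative ring $A$ and $i\neq j$, the $\SL(n,A)$-conjugates of the
elements of $Ae_{ij}$ generate $\fsl(n,A)$ additively. Indeed, the
off-diagonal matrix units are conjugate up to sign, and $t_{ji}(1)$
conjugates $e_{ij}$ to $e_{ij}+e_{jj}-e_{ii}-e_{ji}$.
\end{itemize}
The next lemma is well known; cf.~\cite[IV, 3.4]{Serre}.

\begin{lemma}\label{serre}
If $p\geq5$, then no proper closed subgroup of $\SL(n,\OO_p)$ maps onto
$\SL(n,\OO/p\OO)$.
\end{lemma}
\begin{proof}
If $Z\equiv\alpha e_{12}\bmod p$, then $Z^2\equiv0\bmod p$, so
$(1+Z)^p\equiv1+p\alpha e_{12}\bmod p^2$. Now apply (B) and (A).
\end{proof}

\begin{lemma}\label{good}
If $H$ has full rank and $p\nmid30\Delta\iota(H)$, then $H_p=\SL(n,\OO_p)$.
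\end{lemma}
\begin{proof}
By \eqref{conductor} and Theorem~\ref{criterion}, $H$ maps onto each factor of
$\SL(n,\OO/p\OO)=\prod_{\pp\mid p}\SL(n,\OO/\pp)$. These factors are
quasisimple. By \cite[Lemma~5.2.2]{Ribet}, a subgroup of a finite product of
perfect finite groups that maps onto each pair of factors is the whole product.

Suppose that $H$ does not map onto the pair of factors at $\pp\neq\pp'$.
By Goursat's lemma, its images in $\PSL(n,\OO/\pp)$ and $\PSL(n,\OO/\pp')$
correspond under an isomorphism. This is composed of a field isomorphism
$\sigma$, a conjugation, and possibly the inverse transpose. Hence
\[
\sigma(\tau(g)\bmod\pp)=\tau(g)\bmod\pp'\qquad(g\in H).
\]
The relation is $\F_p$-linear in $\rho(g)$, so by \eqref{conductor} it holds
throughout $\SL(n,\OO/p\OO)$. That is false, since $\tau$ is not constant
on $\SL(n,\OO/\pp)$. Lemma~\ref{serre} completes the proof.
\end{proof}

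For the remaining primes we lift approximate representations by the usual
cohomological argument.

\begin{lemma}\label{lift}
Let $Q$ be a finite group, $v=v_p(|Q|)$, and $b>2v$. Every homomorphism
$Q\to\GL(n,\OO_\pp/p^b\OO_\pp)$ agrees modulo $p^{b-v}$ with a homomorphism
$Q\to\GL(n,\OO_\pp)$.
\end{lemma}
\begin{proof}
Choose a set-theoretic lift $f$, and write
$f(g)f(h)=(1+p^bz(g,h))f(gh)$. Modulo $p^b$, the function $z$ is a $2$-cocycle
for the conjugation action. So $p^vz$ is the coboundary of some $y$ modulo
$p^b$. Then $g\mapsto(1-p^{b-v}y(g))f(g)$ is a homomorphism modulo
$p^{2(b-v)}$, and $2(b-v)>b$. Iterate and take the limit.
\end{proof}

\begin{proposition}\label{local}
If $H$ has full rank and $a=v_p(\iota(H))$, then $H_p$ contains
$\Gamma_{4a+12mn^2+1}$.
\end{proposition}
\begin{proof}
Put $b=a+4mn^2+2$, and fix $\pp\mid p$. A subscript $\pp$ on a matrix
indicates its $\pp$-component. We claim that some $x\in H_p\cap\Gamma_2$ has
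$x_\pp\not\equiv1\bmod p^b$.

Otherwise $g\mapsto g_\pp\bmod p^b$ factors through
$Q=H_p/(H_p\cap\Gamma_2)$. Here $v=v_p(|Q|)\leq2mn^2$, so $b>2v$ and
$b-v\geq a+2$. Lemma~\ref{lift} gives a finite group
$G\leq\GL(n,\OO_\pp)$ such that every $g_\pp$, $g\in H$, is congruent
modulo $p^{a+2}$ to an element of $G$, and conversely. The determinants in $G$ are
roots of unity congruent to $1$ modulo $p^2$, so they equal $1$.

Let $A=\Mat(d,\Z)\cap\langle\rho(\SL(n,\Z))\rangle_\Q$, a direct summand of
$\Mat(d,\Z)$. Then $A'=\OO_\pp A$ consists of all integral matrices in
$\langle\rho(\SL(n,K_\pp))\rangle_{K_\pp}$. Since
$\iota(H)A\subseteq\Lambda(H)$, we have
\[
p^aA'\subseteq\langle\rho(g_\pp):g\in H\rangle_{\OO_\pp}
\subseteq\langle\rho(G)\rangle_{\OO_\pp}+p^{a+2}A'.
\]
By Nakayama's lemma, $p^aA'\subseteq\langle\rho(G)\rangle_{\OO_\pp}$. This
contradicts Corollary~\ref{char0}, and the claim is proved.

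Let $X=\log x\in p^2\fsl(n,\OO_p)$, so $X_\pp\not\equiv0\bmod p^b$. Let $U$ be
the $\Z_p$-span of the $\SL(n,\OO_p)$-conjugates of $X$. For $Y\in U$
and $\alpha\in\OO_\pp$, the difference of the conjugates of $Y$ by
$t_{ij}(\pm\alpha)$ is $2\alpha[e_{ij},Y]$. Doing this twice gives
$8\alpha Y_{ji}e_{ij}\in U$. By (B), $U$ contains
$8Y_{ji}\fsl(n,\OO_\pp)$. The $(i,j)$ entry of $t_{ij}(1)Xt_{ij}(-1)$ is
$X_{ij}+X_{jj}-X_{ii}-X_{ji}$. Hence $U\supseteq8I\fsl(n,\OO_\pp)$, where the
ideal $I$ of $\OO_\pp$ is generated by the off-diagonal entries of $X_\pp$ and
the differences of its diagonal entries. As $\tr X=0$, all entries of
$nX_\pp$ lie in $I$. Thus $np^b\in I$.

Put $c=2a+6mn^2$, so that $c\geq a+b+v_p(8n)$. Let $U'$ be the set of
$Y\in\fsl(n,\OO_p)$ such that $H_p$ has an element congruent to
$1+p^{c+1}Y$ modulo $p^{2c+2}$. This is a $\Z_p$-module, stable under
conjugation by $H_p$. It contains $X$, because $x^{p^{c+1}}=\exp(p^{c+1}X)$.
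By \eqref{conductor},
\[
U'\supseteq p^aU\supseteq p^c\fsl(n,\OO_\pp).
\]
This holds for every $\pp\mid p$. So $H_p$ covers
$\Gamma_{2c+1}/\Gamma_{2c+2}$, and (A) applies.
\end{proof}

\subsection{The closure at all primes}

The group $\widehat H$ can be smaller than $\prod_pH_p$. The next result
bounds the loss.

\begin{proposition}\label{global}
If $H$ has full rank, then $\widehat H$ contains the kernel of reduction modulo
\begin{equation}\label{L}
L=\big(30\,|\Delta|\,\iota(H)\big)^{30mn^3}.
\end{equation}
\end{proposition}
\begin{proof}
Let $N_p=\widehat H\cap\SL(n,\OO_p)$, a closed normal subgroup of $H_p$.
Since $\widehat H\supseteq\prod_pN_p$, it suffices to show that $N_p$ contains
$\Gamma_{v_p(L)}$ for each $p$, where $\Gamma_0=\SL(n,\OO_p)$.

Put $\delta=1+\lfloor\log_pn\rfloor$. Over an algebraically closed field of
characteristic other than $p$, a finite $p$-subgroup of $\GL_n$ is monomial, so
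has derived length at most $\delta$. For $\qq\nmid p$, a pro-$p$ subgroup of
$\SL(n,\OO_\qq)$ embeds in $\SL(n,\OO/\qq)$, and therefore obeys the same
bound. Every closed pro-$p$ subgroup $P$ of $H_p$ is the image of a pro-$p$
subgroup of $\widehat H$. It follows that $N_p$ contains the term
$P^{(\delta)}$ of the closed derived series of $P$.

Suppose that $p\mid L$. Take $P=\Gamma_e$, where $e=4a+12mn^2+1$ as in
Proposition~\ref{local}. We have
\[
[1+p^jY,\,1+p^jY']\equiv1+p^{2j}(YY'-Y'Y)\bmod p^{3j},
\]
and the Lie brackets in $\fsl(n,\OO_p)$ generate a group containing $2\fsl(n,\OO_p)$.
By (A), the closed derived group of $\Gamma_j$ contains $\Gamma_{2j+1}$ for
$j\geq2$. Hence $N_p\supseteq\Gamma_{2^\delta(e+1)}$. Finally,
\[
2^\delta(e+1)\leq2n(e+1)\leq8na+25mn^3\leq v_p(L).
\]

Suppose that $p\nmid L$. Then $p\geq7$, and $H_p=\SL(n,\OO_p)$ by
Lemma~\ref{good}. If $n\geq3$ then $2^\delta\leq n-1$. Taking for $P$ the
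upper unitriangular group, we get $t_{1n}(\OO_p)\leq N_p$. By normality,
$N_p=H_p$.

If $n=2$ and $N_p$ had trivial image in some $\PSL(2,\OO/\pp)$, $\pp\mid p$, then this simple
group would be a section of $\SL(2,\OO/\qq)$ for some $\qq\nmid p$. Dickson's
list \cite[II.8.27]{Huppert} excludes this, as $p\geq7$. So $N_p$ maps onto
each $\PSL(2,\OO/\pp)$. Being normal, it maps onto $\SL(2,\OO/p\OO)$, and
Lemma~\ref{serre} gives $N_p=H_p$.
\end{proof}

\subsection{The main procedure}

The procedure ${\tt CongruenceModulus}(S)$ has three steps.
\begin{enumerate}
\item Compute the ranks of $\Lambda(H)$ and $\Lambda(E)$, and the integers $\iota(H)$ and
$\iota(E)$. If the ranks differ, report `not dense' and stop.
\item Return the integer $L$ in \eqref{L}.
\item If $K=\Q$, remove all factors $2$ and $3$ from $\iota(H)/\iota(E)$.
Multiply by each $p\in\{2,3\}$ coprime to $\mu$ for which
${\tt IsSL}(\varphi_p(S))$ fails. Return the result $D$.
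\end{enumerate}

\begin{theorem}\label{main}
${\tt CongruenceModulus}(S)$ is deterministic, and terminates in time
polynomial in the length of its input, $n$ and $K$ included. It reports
`not dense' if and only if $H$ is not dense. For dense $H$ the following hold.
\begin{itemize}
\item[{\rm (i)}] For every non-zero ideal $I$ of $R$, the group
$\varphi_I(H)$ is the full pre-image in $\SL(n,R/I)$ of $\varphi_{I+LR}(H)$.
\item[{\rm (ii)}] Every ideal in $\Pi(H)$ contains $\iota(H)$.
\item[{\rm (iii)}] If $K=\Q$ then $\Pi(H)=\pi(D)$.
\end{itemize}
\end{theorem}
\begin{proof}
The running time follows from Lemma~\ref{spin} and Corollary~\ref{IsSL}.
Dense groups have full rank. Conversely, if $H$ has full rank, then $H_p$ is
open in $\SL(n,\OO_p)$ by Proposition~\ref{local}, so $H$ is dense.
Part (i) restates Proposition~\ref{global}. If $\iota(H)\notin\pp$, then
$\varphi_\pp(H)$ is $k$-full by \eqref{conductor}, and Theorem~\ref{criterion} gives (ii).

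For (iii) we need only consider $p\geq5$. Note that
$\iota(H)/\iota(E)=|\Lambda(E):\Lambda(H)|$ is coprime to $\mu$. If $p$ does
not divide this index, then $\varphi_p(H)$ is $k$-full, so $p\notin\Pi(H)$.
If $p\notin\Pi(H)$, then $H_p=\SL(n,\Z_p)$ by Lemma~\ref{serre}. Thus
$\Lambda(H)\otimes\Z_p=\Lambda(E)\otimes\Z_p$, and $p$ does not divide the index.
\end{proof}

\subsection{Limits on further improvement}\label{limits}

Once the prime ideals dividing $\iota(H)$ are known, ${\tt IsSL}$ selects
$\Pi(H)$ from them in polynomial time. Some factoring is unavoidable, because
the subgroup $\langle t_{12}(N),t_{21}(1)\rangle$ of $\SL(2,\Z)$ has $\Pi=\pi(N)$.

\begin{corollary}
For dense subgroups of $\SL(n,\Q)$, listing $\Pi(H)$ is deterministic
polynomial-time equivalent to factoring integers.
\end{corollary}

One might also hope to replace $L$ by the level itself. Let $p$ and $q$ be
odd primes, and let $\omega\in\F_q^\times$ have order $p$. The
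\emph{decisional Diffie--Hellman problem} asks whether $c\equiv ab\bmod p$,
given $p$, $q$, $\omega$, $\omega^a$, $\omega^b$, and $\omega^c$. It is widely
assumed to have no polynomial-time solution \cite{Boneh}.

\begin{proposition}
The decisional Diffie--Hellman problem reduces in polynomial time to computing
the level of a dense group $H\leq\SL(3,\Z)$ for which $\Pi(H)$ is given.
\end{proposition}
\begin{proof}
We may assume that $\omega^b\neq1$. From the input we form
\[
d_1=\mathrm{diag}(\omega,\omega^a,\omega^{-1-a}),\qquad
d_2=\mathrm{diag}(\omega^b,\omega^c,\omega^{-b-c}).
\]
Then $d_1\in\langle d_2\rangle$ if and only if $c\equiv ab\bmod p$. Let
$A\cong\fsl(3,p)$ be the kernel of $\SL(3,\Z/p^2\Z)\to\SL(3,p)$, and let $A_0$
be its subgroup of index $p$ in which the $(1,2)$ entry vanishes. Put $N=p^2q$ and
\[
G=\langle A_0\times1,\ (t_{12}(p),d_1),\ (1,d_2)\rangle
\leq\SL(3,\Z/p^2\Z)\times\SL(3,q)=\SL(3,\Z/N\Z).
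\]
Then $A\times1\leq G$ if and only if $d_1\in\langle d_2\rangle$.

Lift generators of $G$ to $\SL(3,\Z)$ by writing them as products of
elementary matrices. Let $H$ be generated by these lifts together with all
$t_{ij}(N)$ and $t_{ji}(1)t_{ij}(N)t_{ji}(-1)$. Each of the latter matrices
generates a closed subgroup of $\SL(3,\widehat\Z)$ that is the product of its
components at all primes. By (A) and the formula in (B), together they topologically generate the
kernel of reduction modulo $N$. So $\widehat H$ is the full pre-image of
$G$, and $\Pi(H)=\{p,q\}$. The level is $pq$ if $c\equiv ab\bmod p$, and
$p^2q$ otherwise.
\end{proof}

\section{The size of exceptional primes}\label{size}

Now let $H=\langle S\rangle\leq\SL(n,\Z)$ be dense, where $S=S^{-1}$. Let
$\beta$ be the largest Euclidean operator norm of an element of $S$, and
write $\bar H=\varphi_p(H)$.

\subsection{The level}

\begin{corollary}\label{level}
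The level $M$ of $H$ divides $L$, and
$L\leq\big(2\min(\beta,M)\big)^{n^C}$.
\end{corollary}
\begin{proof}
Proposition~\ref{global} gives $M\mid L$. The integer $\iota(H)$ divides a
non-zero minor formed from at most $d^2$ matrices $\rho(w)$, with $w$ of length
less than $d^2$. By Hadamard's inequality,
$\iota(H)\leq(\sqrt d\,\beta^{kd^2})^{d^2}$. This is the bound in terms of $\beta$.
The dense group $H'$ generated by the $t_{ij}(M)$ lies in $\widehat H$. So
$\Lambda(H')\subseteq\Lambda(H)$, and $\iota(H)$ divides $\iota(H')$. Now apply
the first bound to $H'$.
\end{proof}

Sharper bounds for the primes in $\Pi(H)$ come from smaller representations.

\begin{lemma}\label{hadamard}
Suppose that $N$ linearly independent integer vectors have norm at most $T$, and
that modulo $p$ they span a space of dimension at most $N-r$. Then $p^r\leq T^N$.
\end{lemma}
\begin{proof}
Every maximal minor is divisible by $p^r$, and one of them is non-zero.
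\end{proof}

\subsection{Arbitrary generators}

Shitov \cite{Shitov} proved that the algebra generated by any set of
$N\times N$ matrices over a field is spanned by words of length at most
$\lambda(N)=2N\log_2N+4N$.

\begin{lemma}\label{subspace}
Let $p\nmid n$. If $G\leq\SL(n,p)$ is irreducible on $V=\overline{\F}_p^{\,n}$
but not on $\fsl(V)$, then it stabilizes a subspace of $\fsl(V)$ whose dimension
and codimension are both at least $n-1$.
\end{lemma}
\begin{proof}
It is enough to find an invariant subspace of $\End(V)$ that contains $1$ and
has dimension between $n$ and $n^2-n+1$. The trace form on $\fsl(V)$ is
non-degenerate. Passing to an orthogonal complement if necessary, we get an
invariant subspace $Y\ni1$ with $1<\dim Y\leq(n^2+1)/2$. We may assume that
$\dim Y<n$.

The spaces $Y^j$ spanned by products of $j$ elements of $Y$ are invariant, and
$\dim Y^{j+1}\leq(n-1)\dim Y^j$. If some $Y^j$ has dimension at least $n$, then
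the first such has dimension at most $(n-1)^2$, and we are done. Otherwise $Y$
generates an algebra $A$ with $\dim A<n$. Since $G$ normalizes $A$ and is
irreducible, $A$ is semisimple. Let its irreducible modules have dimensions
$d_i$ and multiplicities $m_i$ in $V$. The centralizer of $A$ is invariant, and has dimension
\[
\textstyle\sum m_i^2\geq(\sum m_id_i)^2/\sum d_i^2=n^2/\dim A>n.
\]
As $A$ is non-scalar, this dimension is at most $n^2-2n+2$.
\end{proof}

\begin{theorem}\label{upper}
Every $p\in\Pi(H)$ satisfies $p\leq C(n)\,\beta^{Cn^3\log n}$.
\end{theorem}
\begin{proof}
By Corollary~\ref{level} we may assume that $n\geq5$; we may also assume that $p>n+2$.
Choose a basis $w_1,\dots,w_{n^2}$ of $\Mat(n,\Q)$ consisting of words of
length at most $\lambda(n)$. If $\bar H$ is reducible on $V$, then
Lemma~\ref{hadamard} gives $p\leq(\sqrt n\,\beta^{\lambda(n)})^{n^2}$.

Suppose that $\bar H$ is irreducible on $V$ but not on $\fsl(V)$, and put
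$N=n^2-1$. By density, $\End(\fsl(n,\Q))$ is spanned by the adjoint actions of
$N^2$ words of length at most $\lambda(N)$. By Lemma~\ref{subspace}, their
span modulo $p$ has codimension at least $n(n-1)^2$. Hence
\[
p^{\,n(n-1)^2}\leq\big(C(n)\beta^{2\lambda(N)}\big)^{N^2},
\]
which is the required bound.

Finally suppose that $\bar H$ is irreducible on $\fsl(V)$, and apply
Proposition~\ref{GT}(i). A natural group would have order at least
$|\SL(n,p)|$, and case (c) is excluded by $p>n+2$. An abelian normal subgroup
of $\bar H$ spans a commutative invariant subspace of $\End(V)$, so is scalar.
By Lemma~\ref{small}(ii), each $w\in H$ has a power $w^e$ that is scalar modulo
$p$, where $1\leq e\leq Cn^2$.

If some word $w$ of length at most $2\lambda(n)+1$ has $|\tr(w)|>n$, then
$w^e$ is non-scalar over $\Z$. Thus $p\leq2\beta^{e(2\lambda(n)+1)}$, as required.

Otherwise the integer matrices $T=(\tr(w_iw_j))$ and $T_s=(\tr(w_isw_j))$,
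$s\in S$, have entries bounded by $n$. Left multiplication by $s$ on
$\Mat(n,\Q)$ has matrix $T^{-1}T_s$ with respect to the $w_i$. So the image of
$H$ in this representation is one of finitely many groups, depending only on
$n$. A dense group has unbounded traces, and the characteristic polynomial of
left multiplication by $w$ determines that of $w$. Hence $H$ has an element $w$
with $|\tr(w)|>n$ whose characteristic polynomial lies in a finite list
depending only on $n$. Since $w^{en}\equiv1\bmod p$, the prime $p$ divides every coefficient of the
non-zero polynomial $\det(x-w^{en})-(x-1)^n$. Thus $p\leq C(n)$.
\end{proof}

\subsection{Groups with a transvection}

Here the exponent can be determined up to a constant factor.

\begin{theorem}\label{trans}
If $S$ contains a transvection, then $p\leq(2\beta)^{6n^2}$ for all $p\in\Pi(H)$.
\end{theorem}
\begin{proof}
Write the transvection as $t=1+v\psi$, with $v$ an integer column and $\psi$ an
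integer row, each of norm at most $2\beta$. Assume that $p\geq5$. The orbits
$Hv$ and $\psi H$ contain bases of $\Q^n$ given by words of length less than
$n$. If either orbit fails to span modulo $p$, then $p\leq(2\beta^n)^n$ by
Lemma~\ref{hadamard}.

Suppose that both span. An $\bar H$-submodule of $\F_p^n$ either contains $\bar v$
or lies in $\ker\bar\psi$, so $\bar H$ is irreducible. Let $G$ be the normal
closure of $\bar t$ in $\bar H$, and let $U$ be the span of the $\bar H$-conjugates
of $\bar v\bar\psi$. Put $N=n^2-1$.

If $G$ is reducible, then by Clifford's theorem it is block diagonal, with at least
two blocks, all of the same size. So $\dim U\leq n^2/2-1$. An irreducible subgroup of
$\SL(n,p)$ generated by transvections is $\SL(n,p)$ or a conjugate of
$\Sp(n,p)$ \cite{McL}. So if $G$ is irreducible, then it is symplectic, $n\geq4$,
and $\dim U\leq n(n+1)/2$. In both cases $\dim U\leq2N/3$.

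By density, $\fsl(n,\Q)$ has a basis of conjugates of $v\psi$ by words of
length less than $N$. Lemma~\ref{hadamard} gives
$p^{N/3}\leq(2\beta^{2N-1})^N$.
\end{proof}

\begin{theorem}\label{lower}
Let $n\geq6$ and $u=\lfloor n/2\rfloor$. For infinitely many primes $p$ there
is a dense group $H=\langle S\rangle\leq\SL(n,\Z)$ such that $S$ contains a
transvection, $p\in\Pi(H)$, and $\beta^{\lfloor u^2/4\rfloor}\leq C(n)\,p$.
\end{theorem}
\begin{proof}
Put $h=\lceil u/2\rceil\geq2$ and $s=\lfloor u/2\rfloor$, so
$hs=\lfloor u^2/4\rfloor$. Let $p$ be one of the infinitely many odd primes such
that $x^h-2$ has a root $\bar\theta\in\F_p$. By the pigeonhole principle,
$f(\bar\theta)=0$ for some non-zero $f\in\Z[x]$ of degree less than $h$, with
coefficients of absolute value at most $p^{1/h}$. Let
$B=\lfloor p^{1/(hs)}\rfloor+1$. Expanding in base $B$, write
$f=\sum_{j=1}^sB^{s-j}f_j$, where the $f_j$ have degree less than $h$ and
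coefficients of absolute value less than $B$. Let $\sum_ic_{ji}x^i$ be the
remainder of $x^{s-j}f_j$ modulo $x^h-2$. Then $|c_{ji}|\leq2B$.

Define $A\in\Mat(u,\Z)$ to map $(z_0,\dots,z_{h-1},y_1,\dots,y_s)^\top$ to
\[
(z_1,\dots,z_{h-1},2z_0,\,y_1',\dots,y_s')^\top,\qquad
y_j'=By_{j-1}+\textstyle\sum_ic_{ji}z_i,\quad y_0=0.
\]
In any field, a non-zero root $\theta$ of $x^h-2$ has a unique eigenvector with
$z_i=\theta^i$. It satisfies $\theta y_j=By_{j-1}+\theta^{s-j}f_j(\theta)$, and
therefore $y_s=f(\theta)/\theta$. Over $\C$ this is non-zero, as $x^h-2$ is
irreducible. Up to scalars, the only other complex eigenvector is the last basis vector,
with eigenvalue $0$. So $y_s$ vanishes on no complex eigenvector of $A$. It
does vanish on an eigenvector modulo $p$.

Let
\[
g=\begin{pmatrix}A&-1_u\\1_u&0\end{pmatrix}\in\SL(2u,\Z),
\qquad\text{so}\qquad
g^{-1}=\begin{pmatrix}0&1_u\\-1_u&A\end{pmatrix}.
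\]
The eigenvectors of $g$ are the pairs $(\eta w,w)$ with $w\neq0$ and
$Aw=(\eta+\eta^{-1})w$. Let $\psi$ be the last coordinate function on
$\Z^{2u}$. If $n$ is odd, append a diagonal block $(1)$ to $g$ and add the new
coordinate to $\psi$; note that $1$ is not a complex eigenvalue of the original $g$.
In either case $\ker\psi$ contains no eigenvector of $g$ over $\C$, but
contains one over $\overline\F_p$.

Let $S$ consist of $g^{\pm1}$ and the transvections $1\pm v\psi$, where $v$ runs
over a $\Z$-basis of $\ker\psi$ with entries $0,\pm1$. Then $\beta\leq C(n)B$.
The eigenvector over $\overline\F_p$ spans an $\bar H$-invariant line, so
$p\in\Pi(H)$. Over $\C$, the common kernel of $\psi,\psi g,\dots,\psi g^{n-1}$ is
$g$-invariant and contains no eigenvector. So these forms are a basis. The Zariski closure of $H$ contains
all transvections $1+v\psi g^i$ with $\psi g^iv=0$. In the dual basis these include
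all elementary matrices. Hence $H$ is dense.
\end{proof}

\begin{remark}
Theorem~\ref{lower} shows that the exponent of $\beta$ in
Theorem~\ref{upper}, in Theorem~\ref{trans}, or in any bound for the level
must be at least $(1-o(1))n^2/16$. We do not know whether $n^3\log n$ can be
replaced by $n^2$ in Theorem~\ref{upper}. One obstacle is that
Lemma~\ref{subspace} cannot be substantially improved for monomial groups.
\end{remark}

\end{document}
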